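\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\R}{\mathbb R}
\newcommand{\Rips}{\mathcal R^{\delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathcal Q}

\begin{document}

\title[Function-Rips Filtrations at a Fixed Scale]{Optimal Homotopy Interleavings for Function-Rips Filtrations at a Fixed Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

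\begin{abstract}
Oudot and Waas recently proved persistent versions of the theorems of Hausmann and Latschev, together with a local stability theorem for function-Rips filtrations at a fixed scale. Their conclusions are interleavings in the homotopy category, and they asked whether their results also hold for the stronger notion of homotopy interleaving.

We answer this question affirmatively for all three theorems, in any number of parameters. Our proofs need only local convexity of the distance function, so they also apply to finite-dimensional normed spaces, and they give smaller error bounds.

Finally, we show that our bound in the persistent Latschev theorem is optimal in each Euclidean space for small noise, and we determine the exact worst-case error in the stability theorem over all $\CAT(0)$ spaces. To first order, it is $\sqrt2$ times the metric distortion for a $1$-Lipschitz function; the previous bound was $2+2\sqrt2$ times the distortion.
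\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic task in topological data analysis is to recover the topology of the sublevel sets of a function $f\colon M\to\R^N$ from a noisy sample of $M$ and of the values of $f$. The simplest estimator is the Rips complex of the sample at one fixed scale, filtered by the observed values. Fixing the scale avoids an extra persistence parameter, but the resulting construction is not globally stable, so any guarantee has to use the geometry of $M$.

Oudot and Waas \cite{OW} obtained such guarantees when $M$ has curvature bounded above. They compare filtrations by maps which are approximately inverse up to homotopy, with no compatibility required between the homotopies, and they ask whether their results hold coherently. The aim of this paper is to answer that question and to find the best error bounds. We begin with the definitions needed to state the results.

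\subsection{Function-Rips Filtrations}
Give $\R^N$ the product order and the sup norm. For $t\in\R^N$ and $\eta\in\R$, we write $t+\eta$ for the result of adding $\eta$ to each coordinate of $t$. A \emph{persistent space} is a functor from $\R^N$ to topological spaces. We identify simplicial complexes, simplicial sets and posets with their geometric realizations.

For a metric space $P$ and $\delta>0$, the \emph{Rips complex} $\Rips(P)$ consists of the non-empty finite subsets of $P$ of diameter less than $\delta$. Given a function $g\colon P\to\R^N$, not necessarily continuous, let $P^t=\{p\mid g(p)\le t\}$. This defines two persistent spaces, the \emph{sublevel filtration} $P^\bullet$ and the \emph{function-Rips filtration} $\Rips(P^\bullet)$.

\begin{definition}\label{Def:Approx}
Let $(M,d)$ be a metric space and $f\colon M\to\R^N$ a function. We call $(P,g)$ an \emph{$(\eps,\theta)$-approximation} of $(M,f)$ if there is a set $V\subset P\times M$, projecting onto both factors, such that
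\[
|d_P(p,p')-d(x,x')|\le\eps,\qquad \|g(p)-f(x)\|\le\theta
\]
for all $(p,x),(p',x')\in V$.
\end{definition}

\subsection{Homotopy Interleavings}
An \emph{$\eta$-interleaving} between persistent spaces $X$ and $Y$ is a pair of natural maps $X_t\to Y_{t+\eta}$ and $Y_t\to X_{t+\eta}$ whose two composites are the structure maps of $X$ and $Y$. We write $X\simeq X'$ if $X$ and $X'$ are joined by a zigzag of objectwise weak equivalences.

\begin{definition}[Blumberg and Lesnick \cite{BL}]
$X$ and $Y$ are \emph{$\eta$-homotopy-interleaved} if there are $\eta$-interleaved persistent spaces $X'\simeq X$ and $Y'\simeq Y$.
\end{definition}

The resulting distance is universal: it is the largest distance that is invariant under weak equivalence and stable under uniform perturbations of functions \cite{BL}. An upper bound for it is thus an upper bound for every such distance.

An \emph{interleaving in the homotopy category} is defined like an interleaving, but in the category of persistent spaces with the weak equivalences inverted \cite{LS}. A homotopy interleaving induces one of these, which in turn induces an interleaving on homology.

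We can now recall the results of \cite{OW}. Let $M$ be a complete metric space whose open balls of radius at most $\rho$ are convex and $\CAT(\kappa)$, with $\rho\le\pi/(2\sqrt\kappa)$ if $\kappa>0$. Let $J$ be its \emph{Jung constant} at scale $\rho$, the supremum of the ratio of circumradius to diameter over sets of positive diameter less than $\rho$, and let $J_\delta$ be the Jung constant at scale $\delta$. Let $f$ be $L$-Lipschitz, let $(P,g)$ be an $(\eps,\theta)$-approximation of $(M,f)$, and assume
\begin{equation}\label{Eq:Range}
\delta+\eps\le\rho,\qquad J(\delta+\eps)\le\delta-\eps .
\end{equation}
Oudot and Waas construct interleavings in the homotopy category with the following parameters, assuming in the first and third cases that $M$ is proper.
\[
\begin{array}{lll}
\text{Theorem}&\text{Filtrations compared}&\text{Parameter}\\[2pt]\hline
\text{Hausmann}& \Rips(M^\bullet),\ M^\bullet& LJ_\delta\delta\rule{0pt}{13pt}\\[3pt]
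\text{Stability}& \Rips(P^\bullet),\ \Rips(M^\bullet)& L\frac{2J}{1-J}\eps+\theta\\[3pt]
\text{Latschev}& \Rips(P^\bullet),\ M^\bullet& L\big(J_\delta\delta+\frac{2J}{1-J}\eps\big)+\theta
\end{array}
\]
In \cite[Section 2]{OW} they pose, and leave open, the question of whether their results hold for homotopy interleavings.

\subsection{Coherent Latschev and Stability Theorems}
We work with a larger class of spaces. Write $B(q,a)$ for the open ball of radius $a$ about $q$.

\begin{definition}\label{Def:Convex}
Let $\rho\in(0,\infty]$. A metric space $M$ is \emph{$\rho$-convex} if it carries a continuous map $\gamma(x,y,u)\in M$, defined for $u\in[0,1]$ and for $x,y$ in a common open ball of radius $\rho$, such that $\gamma(x,y,0)=x$, $\gamma(x,y,1)=y$, and
\begin{equation}\label{Eq:Convex}
d(q,\gamma(x,y,u))\le(1-u)\,d(q,x)+u\,d(q,y)\quad\text{whenever }x,y\in B(q,\rho).
\end{equation}
For a non-empty finite set $A\subset M$ of diameter less than $\rho$, let $\hull(A)$ be the intersection of all open balls of radius at most $\rho$ containing $A$. An \emph{$a$-center} of $A$ is a point $x\in\hull(A)$ with $A\subset B(x,a)$. We call $J\in[\frac12,1]$ a \emph{Jung bound} for $M$ if $A$ has a $Ja$-center whenever $\diam A<a\le\rho$.
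\end{definition}

The spaces considered in \cite{OW} are $\rho$-convex, and their Jung constant is a Jung bound (Lemma~\ref{Lem:CAT}). Finite-dimensional normed spaces give further examples (Example~\ref{Ex:Normed}).

In the next two theorems, $M$ is $\rho$-convex with Jung bound $J$, the function $f\colon M\to\R^N$ is $L$-Lipschitz, $(P,g)$ is an $(\eps,\theta)$-approximation of $(M,f)$, and $\delta>0$ satisfies \eqref{Eq:Range}.

\begin{theorem}[Persistent Latschev theorem]\label{Thm:Latschev}
Suppose that $0<r\le\delta-\eps$ and that every finite subset of $M$ of diameter less than $\delta+\eps$ lies in an open ball of radius $r$. Then $\Rips(P^\bullet)$ and $M^\bullet$ are $(Lr+\theta)$-homotopy-interleaved. In particular, this holds for $r=J(\delta+\eps)$.
\end{theorem}

Taking $P=M$ and $r=J_\delta\delta$ gives the persistent Hausmann theorem. For $\eps>0$, we show in Remark~\ref{Rem:Compare} that one can always choose $r\le J_\delta\delta+\frac{J}{2(1-J)}\eps$. The coefficient of $\eps$ here is a quarter of the one in the table.

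\begin{theorem}[Stability]\label{Thm:Stability}
The filtrations $\Rips(P^\bullet)$ and $\Rips(M^\bullet)$ are $(L\lambda+\theta)$-homotopy-interleaved for each of the following values of $\lambda$.
\begin{enumerate}
\item In general, $\lambda=0$ if $\eps=0$, and otherwise
\[
\lambda=\frac{J(\delta+\eps)}{\delta-J(\delta+\eps)}\,\eps .
\]
\item If $M$ is complete, its open balls of radius at most $\rho$ are convex and $\CAT(0)$, and $\eps\le(3-2\sqrt2)\delta$, then we may take $\lambda$ to be
\[
\lambda_0=\frac{\delta+\eps-\sqrt{\delta^2-6\delta\eps+\eps^2}}{2\sqrt2}=\sqrt2\,\eps+O(\eps^2/\delta).
\]
\end{enumerate}
\end{theorem}

The inequality $\lambda\le\frac{2J}{1-J}\eps$ for the value in (1) rearranges to the second condition in \eqref{Eq:Range}, and the ratio of its two sides tends to $\frac12$ as $\eps\to0$. Thus all three theorems in the table hold for homotopy interleavings, with no loss in the constants. The condition on $\eps$ in (2) is the second condition in \eqref{Eq:Range} for $J=1/\sqrt2$, the Jung constant of Hilbert space. For this $J$, the coefficient $\frac{2J}{1-J}$ equals $2+2\sqrt2$.

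Each proof produces two filtrations of a single object, each contained in a shift of the other, so that the interleaving maps are inclusions. For Theorem~\ref{Thm:Latschev}, the object is a diagram of intersections of balls. For Theorem~\ref{Thm:Stability}, it is the poset of finite sets of diameter less than $\delta+\eps$. The main step there is to show that one can add to a Rips complex all such sets that have a suitable center, without changing its homotopy type.

\subsection{Optimality of the Bounds}
The following lower bounds hold already for homology, and hence for each notion of interleaving above. Let $j_n=\sqrt{n/(2n+2)}$ be the Jung constant of $\R^n$.

\begin{theorem}[Optimality]\label{Thm:Optimal}
Let $N=1$, $\delta,L>0$ and $\theta\ge0$. Take homology with coefficients in $\mathbb F_2$.
\begin{enumerate}
\item Let $M=\R^n$, and suppose that $\eps\geq 0$ is small enough that
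\[
j_n(\delta+\eps)\le\min\{\delta-\eps,\ \delta/\sqrt2\}.
\]
For each $\eta<Lj_n(\delta+\eps)+\theta$, there are an $L$-Lipschitz function $f$ and an $(\eps,\theta)$-approximation $(P,g)$ of $(M,f)$ such that $H_*\Rips(P^\bullet)$ and $H_*M^\bullet$ are not $\eta$-interleaved.
\item Let $0<\eps\le(3-2\sqrt2)\delta$. For each $\eta<L\lambda_0+\theta$, there are a Euclidean space $M$, an $L$-Lipschitz function $f$ and an $(\eps,\theta)$-approximation $(P,g)$ of $(M,f)$ such that $H_*\Rips(P^\bullet)$ and $H_*\Rips(M^\bullet)$ are not $\eta$-interleaved.
\end{enumerate}
\end{theorem}

So $L\lambda_0+\theta$ is exactly the worst-case error over complete $\CAT(0)$ spaces, for every admissible $\eps$. We do not determine the best stability constant in each fixed dimension or for positive curvature bounds. We also do not give coherent versions of the auxiliary results on shrinking transformations in \cite{OW}; our proofs do not use them.

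\subsection{Other Related Work}
The unfiltered theorems are due to Hausmann \cite{H} and Latschev \cite{La}. Quantitative versions, based on circumcenters and Jung's theorem, were given by Majhi \cite{Ma} for Riemannian manifolds and by Komendarczyk, Majhi and Tran \cite{KMT} for spaces of curvature bounded above. Moving points toward circumcenters is also the geometric mechanism in \cite{OW}, and we use it in Lemma~\ref{Lem:Move}. The proof of Theorem~\ref{Thm:Latschev} is a nerve argument; see Virk \cite{V} for another functorial treatment of Rips complexes by nerves.

Earlier estimators of the persistent homology of a function use the image of a map between two Rips filtrations at different scales. They were introduced by Chazal et al.\ \cite{CGOS} for $N=1$ and extended to all $N$ by Andr\'e et al.\ \cite{ALLO}. Lanari and Scoccola \cite{LS} study the general problem of rectifying interleavings. Their rectification theorem concerns one parameter and loses a constant factor, so it does not yield our results.

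\subsection{Outline of the Paper}
Section~\ref{Sec:Background} collects the tools we need. Sections~\ref{Sec:Latschev}, \ref{Sec:Stability} and \ref{Sec:Optimal} prove Theorems~\ref{Thm:Latschev}, \ref{Thm:Stability} and \ref{Thm:Optimal}, respectively.

\section{Background}\label{Sec:Background}

\subsection{Posets and Homotopy Colimits}
We regard a simplicial complex as a poset under inclusion. Homotopic maps of posets will arise from the fact that order-preserving maps $\phi\le\psi$ are homotopic. We use two further standard results.

\begin{theorem}[Quillen {\cite[Proposition 1.6]{Q}}]\label{Thm:Quillen}
An order-preserving map $\phi\colon S\to T$ is a homotopy equivalence if $\{s\mid\phi(s)\le t\}$ is contractible for every $t\in T$. The same holds with $\ge$ in place of $\le$.
\end{theorem}

By the homotopy colimit of a diagram of spaces we mean the Bousfield--Kan homotopy colimit of their singular complexes. It is strictly functorial in the diagram and preserves objectwise weak equivalences.

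\begin{theorem}[{\cite[Theorem A.3.1]{Lu}}]\label{Thm:Cover}
Let $s\mapsto U_s$ be an order-preserving map from a poset $S$ to the open subsets of a space $X$. If $\{s\in S\mid x\in U_s\}$ is contractible for every $x\in X$, then the natural map $\hocolim_S U_s\to X$ is a weak equivalence.
\end{theorem}

\subsection{Correspondences}\label{Sec:Corr}
Fix $V\subset P\times M$ as in Definition~\ref{Def:Approx}, and write its elements as $v=(p_v,x_v)$. For $\sigma\subset V$, let $x(\sigma)=\{x_v\mid v\in\sigma\}$. Define two clique complexes $K^0$ and $K^1$ on the vertex set $V$ by
\[
\{v,w\}\in K^0\iff d(x_v,x_w)<\delta,\qquad \{v,w\}\in K^1\iff d_P(p_v,p_w)<\delta .
\]
Let
\[
V^0_t=\{v\mid f(x_v)\le t\},\qquad V^1_t=\{v\mid g(p_v)\le t\},
\]
and let $K^i_t$ be the subcomplex of $K^i$ induced on $V^i_t$. Note that $V^i_t\subset V^{1-i}_{t+\theta}$.

The next lemma is the argument of M\'emoli \cite{Me}, also used in \cite{BL}.

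\begin{lemma}\label{Lem:Corr}
The projections induce objectwise weak equivalences $K^0_\bullet\to\Rips(M^\bullet)$ and $K^1_\bullet\to\Rips(P^\bullet)$.
\end{lemma}

\begin{proof}
The simplices mapping into a given simplex $\tau$ are all the non-empty finite subsets of the preimage of $\tau$ in $V$. This preimage is non-empty, so these simplices form a contractible poset. Apply Theorem~\ref{Thm:Quillen}.
\end{proof}

\subsection{Convexity and Jung Bounds}
In a $\rho$-convex space, \eqref{Eq:Convex} shows that each open ball of radius at most $\rho$ is closed under $\gamma$. The same is therefore true of $\hull(A)$. Taking $q=x$ in \eqref{Eq:Convex} gives $d(x,\gamma(x,y,u))\le u\,d(x,y)$ when $d(x,y)<\rho$.

\begin{lemma}\label{Lem:CAT}
Let $M$ be a complete metric space whose open balls of radius at most $\rho$ are convex and $\CAT(\kappa)$, with $\rho\le\pi/(2\sqrt\kappa)$ if $\kappa>0$. Then $M$ is $\rho$-convex, and its Jung constant at scale $\rho$, if positive, is a Jung bound. If $\kappa\le0$, then $1/\sqrt2$ is a Jung bound.
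\end{lemma}

\begin{proof}
Let $\gamma(x,y,-)$ be the unique geodesic from $x$ to $y$. It depends continuously on $x$ and $y$ \cite[II.1.4]{BH}. Inequality \eqref{Eq:Convex} holds in the model plane of curvature $\kappa$, and hence in $M$ by comparison.

Let $J$ be positive and at least the Jung constant, with $J\le 1$, and let $\diam A<a\le\rho$. Then $A\subset B(z,Ja)$ for some $z\in M$. We must move $z$ into $\hull(A)$. Let $C$ be the closed convex hull of $A$. An open ball of radius at most $\rho$ containing the finite set $A$ contains a smaller closed ball containing $A$, so $C\subset\hull(A)$. In particular, $C$ is a complete convex subset of the $\CAT(\kappa)$ space $B(z,Ja)$, and $\diam C<\rho$.

Let $z'$ be the point of $C$ nearest to $z$. If $z'\neq z$, then for $q\in A\setminus\{z'\}$ the angle at $z'$ between $z$ and $q$ is at least $\pi/2$ \cite[II.2.4 and II.2.6]{BH}. The two sides at $z'$ are shorter than $\rho$, so the law of cosines gives $d(z',q)\le d(z,q)$. Thus $z'$ is a $Ja$-center of $A$. For $\kappa\le0$, the Jung constant is at most $1/\sqrt2$ \cite{LSc}.
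\end{proof}

\begin{example}\label{Ex:Normed}
A convex subset of an $n$-dimensional normed space is $\infty$-convex via straight lines, and $J=n/(n+1)$ is a Jung bound. Indeed, if $\diam A<a$, then any $n+1$ of the convex sets $\conv(A)\cap B(q,Ja)$, for $q\in A$, contain the barycenter of the corresponding points $q$. By Helly's theorem, all of these sets have a common point, and $\conv(A)\subset\hull(A)$.
\end{example}

\section{The Persistent Latschev Theorem}\label{Sec:Latschev}

\begin{proof}[Proof of Theorem~\ref{Thm:Latschev}]
For $\sigma\in K^1$, let
\[
U_\sigma=\bigcap_{v\in\sigma}B(x_v,r).
\]
Since $\diam x(\sigma)<\delta+\eps$, the open set $U_\sigma$ is non-empty. Since $r\le\rho$, it is closed under $\gamma$, and hence contractible. The sets $U_\sigma$ form a diagram on $(K^1)^{\mathrm{op}}$. For $t\in\R^N$, define two subdiagrams by
\[
F_t(\sigma)=U_\sigma\cap M^t,\qquad
G_t(\sigma)=\begin{cases}U_\sigma&\text{if }\sigma\in K^1_t,\\ \emptyset&\text{otherwise.}\end{cases}
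\]

Let $\eta=Lr+\theta$. If $x\in U_\sigma$ and $v\in\sigma$, then $\|f(x)-g(p_v)\|\le\eta$. It follows that
\[
F_t\subset G_{t+\eta},\qquad G_t\subset F_{t+\eta}.
\]
These inclusions induce an $\eta$-interleaving between $\hocolim F_\bullet$ and $\hocolim G_\bullet$. It remains to identify these two persistent spaces.

Collapsing each $U_\sigma$ to a point gives a weak equivalence $\hocolim G_t\to K^1_t$, natural in $t$. So $\hocolim G_\bullet\simeq\Rips(P^\bullet)$ by Lemma~\ref{Lem:Corr}.

The map $\hocolim F_t\to M^t$ is also natural in $t$. To see that it is a weak equivalence, let $x\in M^t$. The simplices $\sigma$ with $x\in F_t(\sigma)$ form the subcomplex of $K^1$ induced on $\{v\mid d(x_v,x)<r\}$. Choose $w\in V$ with $x_w=x$. Then $w$ is a vertex of this subcomplex, and each of its vertices $v$ satisfies
\[
d_P(p_v,p_w)<r+\eps\le\delta .
\]
The subcomplex is therefore a cone with apex $w$, and Theorem~\ref{Thm:Cover} applies.
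\end{proof}

\begin{remark}\label{Rem:Compare}
Suppose that $\eps>0$ and that each finite set of diameter less than $\delta$ lies in an open ball of radius $J_\delta\delta$. We check that Theorem~\ref{Thm:Latschev} then applies with
\[
r=\min\Big\{J(\delta+\eps),\ J_\delta\delta+\frac{J\eps}{2(1-J)}\Big\}.
\]
Put $D=\delta+\eps$, $R=JD$ and $u=\eps/(2(D-R))$, so that $0<u\le\frac12$. Given $A$ with $\diam A<D$, choose an $R$-center $z$, and let $q'=\gamma(q,z,u)$ for $q\in A$. By \eqref{Eq:Convex}, for $p,q\in A$ we have $d(p,q')<(1-u)D+uR$ and $d(z,q')<(1-u)R$. Applying \eqref{Eq:Convex} again and using $D\le 2R$, we get
\[
d(p',q')<(1-u)^2D+2u(1-u)R\le D-2u(D-R)=\delta .
\]
So the points $q'$ lie in an open ball of radius $J_\delta\delta$, and $d(q,q')<uR=\frac{J\eps}{2(1-J)}$.
\end{remark}

\section{Stability at a Fixed Scale}\label{Sec:Stability}

We first reduce Theorem~\ref{Thm:Stability} to the following geometric statement about centers.

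\begin{proposition}\label{Prop:Criterion}
Let $e\in[\delta-\eps,\delta]$ and $\lambda\ge0$. Suppose that for every non-empty finite $A\subset M$ with $\diam A<\delta+\eps$,
\begin{enumerate}
\item[(i)] each point of $A$ is within $\lambda$ of an $e$-center of $A$,
\item[(ii)] each $e$-center of $A$ is within $\lambda$ of a $(\delta-\eps)$-center of $A$,
\item[(iii)] if $\diam A<\delta$, each point of $A$ is within $\lambda$ of a $(\delta-\eps)$-center of $A$.
\end{enumerate}
Then $\Rips(P^\bullet)$ and $\Rips(M^\bullet)$ are $(L\lambda+\theta)$-homotopy-interleaved.
\end{proposition}

\subsection{Enlarging the Rips Complexes}
Call a non-empty finite set $\sigma\subset V$ \emph{small} if $\diam x(\sigma)<\delta+\eps$. Every simplex of $K^0$ or $K^1$ is small. We say that $w\in V$ is an $a$-center of $\sigma$ if $x_w$ is an $a$-center of $x(\sigma)$.

Let $a_0=e$ and $a_1=\delta-\eps$. These radii are chosen so that
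\begin{equation}\label{Eq:Edge}
d(x_v,x_w)<a_i\quad\Longrightarrow\quad\{v,w\}\in K^i .
\end{equation}
For $i\in\{0,1\}$ and $t\in\R^N$, define a poset, ordered by inclusion:
\[
\Q^i_t=\{\sigma\subset V^i_t\text{ small}\mid \sigma\in K^i,\text{ or $\sigma$ has an $a_i$-center in $V^i_t$}\}.
\]
These posets increase with $t$, and $K^i_t\subset\Q^i_t$.

\begin{lemma}\label{Lem:Enlarge}
The inclusion $K^i_t\subset\Q^i_t$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Write $K=K^i_t$, $\Q=\Q^i_t$ and $a=a_i$. Let $\mathcal C$ be the set of small $\tau\subset V^i_t$ that contain one of their own $a$-centers. Then
\[
K\subset K\cup\mathcal C\subset\Q .
\]
We apply Theorem~\ref{Thm:Quillen} to each inclusion.

For the first inclusion, let $\tau\in K\cup\mathcal C$ and consider $\{\sigma\in K\mid\sigma\subset\tau\}$. This is the subcomplex of $K$ induced on $\tau$. If $\tau\in K$, it is a simplex. If $\tau\in\mathcal C$, then by \eqref{Eq:Edge} it is a cone whose apex is an $a$-center of $\tau$. In both cases it is contractible.

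For the second inclusion, let $\sigma\in\Q$ and consider
\[
S=\{\tau\in K\cup\mathcal C\mid\tau\supset\sigma\}.
\]
If $\sigma\in K$, then $S$ has a least element. Suppose that $\sigma\notin K$. Then no superset of $\sigma$ is in $K$, so $S\subset\mathcal C$. Moreover, $\sigma$ has an $a$-center $w\in V^i_t$. Since $x_w\in\hull(x(\sigma))$, we have the following property:
\begin{equation}\label{Eq:Hull}
\text{each open ball of radius at most $\rho$ that contains $x(\sigma)$ contains $x_w$.}
\end{equation}

Let $\tau\supset\sigma$ be small. Applying \eqref{Eq:Hull} to the balls $B(x_v,\delta+\eps)$ for $v\in\tau$ shows that $\tau\cup\{w\}$ is small. In particular, $\sigma\cup\{w\}\in\mathcal C$, since it contains the $a$-center $w$. If $\tau\in S$, then $\tau$ contains an $a$-center $v$ of itself, and applying \eqref{Eq:Hull} to $B(x_v,a)$ shows that $v$ is still an $a$-center of $\tau\cup\{w\}$. So $\tau\cup\{w\}\in S$. The inclusions
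\[
\tau\ \subset\ \tau\cup\{w\}\ \supset\ \sigma\cup\{w\}
\]
now give a homotopy from the identity of $S$ to a constant map.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Criterion}]
By Lemmas~\ref{Lem:Corr} and \ref{Lem:Enlarge}, we have $\Q^0_\bullet\simeq\Rips(M^\bullet)$ and $\Q^1_\bullet\simeq\Rips(P^\bullet)$. So with $\eta=L\lambda+\theta$, it suffices to show that
\[
\Q^1_t\subset\Q^0_{t+\eta},\qquad \Q^0_t\subset\Q^1_{t+\eta}.
\]

Let $\sigma\in\Q^1_t$. Then $\sigma\subset V^0_{t+\theta}$. Pick $v\in\sigma$. By (i), there is an $e$-center $x'$ of $x(\sigma)$ within $\lambda$ of $x_v$, and so $f(x')\le t+\theta+L\lambda$. Any $w\in V$ with $x_w=x'$ is an $a_0$-center of $\sigma$ in $V^0_{t+\eta}$. Thus $\sigma\in\Q^0_{t+\eta}$.

Now let $\sigma\in\Q^0_t$. Then $\sigma\subset V^1_{t+\theta}$. If $\sigma\in K^0$, let $x$ be any point of $x(\sigma)$. Otherwise, let $x$ be an $e$-center of $x(\sigma)$ with $f(x)\le t$. By (iii) in the first case and (ii) in the second, there is a $(\delta-\eps)$-center $x'$ of $x(\sigma)$ within $\lambda$ of $x$. Any $w\in V$ with $x_w=x'$ satisfies $g(p_w)\le t+L\lambda+\theta$, so it is an $a_1$-center of $\sigma$ in $V^1_{t+\eta}$. Thus $\sigma\in\Q^1_{t+\eta}$.
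\end{proof}

\subsection{Moving Centers}

\begin{lemma}\label{Lem:Move}
Let $R\le b<a\le\rho$, and suppose that $A$ has an $R$-center. Then each $a$-center of $A$ is within
\[
\frac{R\,(a-b)}{a-R}
\]
of a $b$-center of $A$. If the open balls of $M$ of radius at most $\rho$ are convex and $\CAT(0)$, then it is also within
\[
\sqrt{a^2-R^2}-\sqrt{b^2-R^2}
\]
of a $b$-center of $A$.
\end{lemma}

\begin{proof}
Let $x$ be an $a$-center and $z$ an $R$-center, and put $h=d(x,z)$. Since $x\in\hull(A)\subset B(z,R)$, we have $h<R$. The point $x_u=\gamma(x,z,u)$ lies in $\hull(A)$, and $d(x,x_u)\le uh$. For $q\in A$, \eqref{Eq:Convex} gives
\[
d(q,x_u)<(1-u)a+uR .
\]
Taking $u=(a-b)/(a-R)$ proves the first claim.

For the second claim, put $\beta=\sqrt{a^2-R^2}$ and $s=\beta-\sqrt{b^2-R^2}>0$. If $h\le s$, then $z$ is a $b$-center within $s$ of $x$. Otherwise, let $u=s/h$. For $q\in A$, the $\CAT(0)$ inequality in $B(q,\rho)$ gives
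\begin{align*}
d(q,x_u)^2&<(1-u)a^2+uR^2-u(1-u)h^2\\
&=R^2+(\beta-uh)^2-u(\beta-h)^2\\
&\le R^2+(\beta-s)^2=b^2 .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Stability}

\begin{proof}[Proof of Theorem~\ref{Thm:Stability}]
We verify the hypotheses of Proposition~\ref{Prop:Criterion}. Note that each point of $A$ is an $a$-center of $A$ for every $a>\diam A$. If $\eps=0$, the hypotheses therefore hold with $e=\delta$ and $\lambda=0$. Assume that $\eps>0$.

(1) Let $R=J(\delta+\eps)$, so that $R\le\delta-\eps$, and let $e=\delta$. By Lemma~\ref{Lem:Move}, condition (i) holds with distance $R\eps/(\delta+\eps-R)$, and conditions (ii) and (iii) hold with distance $R\eps/(\delta-R)$. The latter is the larger, and it is the stated value of $\lambda$.

(2) By Lemma~\ref{Lem:CAT}, $1/\sqrt2$ is a Jung bound. Let $R=(\delta+\eps)/\sqrt2$, so that $R\le\delta-\eps$. The function $\varphi(a)=\sqrt{a^2-R^2}$ is increasing and concave on $[R,\infty)$, and
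\begin{equation}\label{Eq:Lambda}
\varphi(\delta+\eps)-\varphi(\delta-\eps)=R-\sqrt{(\delta-\eps)^2-R^2}=2\lambda_0 .
\end{equation}
Define $e$ by $\varphi(e)=\varphi(\delta-\eps)+\lambda_0$. By concavity, $\delta-\eps<e\le\delta$. Lemma~\ref{Lem:Move} now gives (i) and (ii) with $\lambda=\lambda_0$.

For (iii), a set of diameter less than $\delta$ has a $(\delta/\sqrt2)$-center. So by Lemma~\ref{Lem:Move}, (iii) holds with distance
\[
\lambda_1=\frac{\delta-\sqrt{\delta^2-4\delta\eps+2\eps^2}}{\sqrt2}.
\]
The inequality between the arithmetic and quadratic means gives
\[
\frac{(\delta-\eps)+\sqrt{\delta^2-6\delta\eps+\eps^2}}{2}\le\sqrt{\delta^2-4\delta\eps+\eps^2}\le\sqrt{\delta^2-4\delta\eps+2\eps^2},
\]
which rearranges to $\lambda_1\le\lambda_0$.
\end{proof}

\section{Optimality}\label{Sec:Optimal}

In both examples, $P$ is the set $M$ with a modified metric, and $V$ is the diagonal. The modifications have the following form. Let $A\subset M$ be the vertex set of a regular simplex of edge length $D>2\eps$, and let $c\in\{0,\eps\}$. Join any two distinct points $x,y\in M$ by an edge of length $|x-y|+c$, and join some pairs of points of $A$ by additional \emph{shortcuts} of length $D-\eps$. Let $d_P$ be the resulting path metric. Then
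\begin{equation}\label{Eq:Distortion}
|x-y|-\eps\le d_P(x,y)\le|x-y|+c .
\end{equation}
Indeed, the lower bound is clear for a path with at most one shortcut. In a path with two or more, the part from the start of the first shortcut to the end of the last has length at least $2(D-\eps)>D$, which exceeds the Euclidean distance between its endpoints.

\subsection{The Latschev Bound}

\begin{proof}[Proof of Theorem~\ref{Thm:Optimal}\,(1)]
Let $2\eps<D<\delta+\eps$. Let $A\subset\R^n$ be the vertex set of a regular $n$-simplex of edge length $D$ centered at the origin, with circumradius $R=j_nD$. Define $d_P$ as above, with $c=0$ and with shortcuts between all pairs in $A$. Let $f(x)=-L|x|$ and $g=f-\theta$. Write
\[
X_t=\tilde H_{n-1}(M^t),\qquad Y_t=\tilde H_{n-1}(\Rips(P^t)).
\]
For $t<0$, the space $X_t$ is one-dimensional, and the structure maps between these spaces are isomorphisms.

The sets $P^t$ and $M^{t+\theta}$ are equal. Sending each singular simplex of diameter less than $\delta$ to its list of vertices defines a map $\nu_t\colon X_{t+\theta}\to Y_t$, natural in $t$. For $t$ sufficiently negative, affine extension maps $\Rips(P^t)$ into $\R^n\setminus\{0\}$, and its composite with $\nu_t$ is the isomorphism induced by $M^{t+\theta}\subset\R^n\setminus\{0\}$. So $\nu_t\ne0$ for these $t$.

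By Theorem~\ref{Thm:Latschev}, there is a constant $C$ such that each map $Y_t\to Y_{t+C}$ factors through some $X_s$, and so has rank at most one. For $t$ sufficiently negative, its image is therefore the image of $\nu_{t+C}$.

We claim that $\nu_{t_0}=0$ for $t_0=-LR-\theta$. The set $P^{t_0}$ contains the sphere $S$ of radius $R$ about the origin, and $X_{t_0+\theta}$ is generated by $[S]$. For a non-empty proper subset $\tau\subset A$, let $S_\tau\subset S$ be the radial projection of $\conv(\tau)$, and let $z_\tau$ be the projection of its barycenter. For $v\in\tau$,
\[
\Big\langle\sum_{w\in\tau}w,\ v\Big\rangle=R^2\Big(1-\frac{|\tau|-1}{n}\Big)>0 .
\]
Hence every $y\in S_\tau$ has $\langle z_\tau,y\rangle>0$, and so $d_P(z_\tau,y)<\sqrt2R\le\delta$. Thus the subcomplex of $\Rips(P^{t_0})$ induced on $S_\tau$ is a cone, and it contains $\tau$. By the acyclic carrier theorem, the cycle representing $\nu_{t_0}[S]$ that is given by a fine subdivision of the triangulation $\{S_\tau\}$ is homologous to $\partial A$. But $A$ is a simplex of $\Rips(P^{t_0})$, since its $d_P$-diameter is at most $D-\eps<\delta$. This proves the claim.

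It follows that $Y_t\to Y_{t_0}$ is zero for $t$ sufficiently negative. If there is an $\eta$-interleaving, then $X_{t-\eta}\to X_{t_0+\eta}$ factors through this map, and so $t_0+\eta\ge0$. That is, $\eta\ge Lj_nD+\theta$. Letting $D\to\delta+\eps$ completes the proof.
\end{proof}

\subsection{The Stability Bound}
The second example detects a homology class by a maximal simplex in a cross-polytope, as in \cite{AV}. The contraction in its proof is a variant of Hausmann's crushing argument \cite{H}.

\begin{proof}[Proof of Theorem~\ref{Thm:Optimal}\,(2)]
Let $m\ge2$ and $\delta\le D<\delta+\eps$. In $M=\R^{2m}$, let $q_i$ be $D/\sqrt2$ times the $i$th standard basis vector, and let $A=\{q_1,\dots,q_{2m}\}$. Define $d_P$ as above, with $c=\eps$ and with shortcuts between $q_i$ and $q_j$ whenever $|i-j|\notin\{0,m\}$. Let
\[
f(x)=L\dist(x,A),\qquad
g(x)=\begin{cases}f(x)-\theta&\text{if }x\in A,\\ f(x)+\theta&\text{otherwise.}\end{cases}
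\]
A path containing a shortcut and another edge has length at least $D\ge\delta$. So distinct points $x,y$ are adjacent in $\Rips(P)$ exactly when $|x-y|<\delta-\eps$ or they are joined by a shortcut. In particular, $\Rips(P^{-\theta})$ is the boundary of the $m$-dimensional cross-polytope on $A$. Let $\zeta$ be its fundamental cycle.

Consider the facet $\tau=\{q_1,\dots,q_m\}$, with barycenter $z$ and circumradius
\[
R_m=D\sqrt{\frac{m-1}{2m}}<\delta-\eps .
\]
Put
\[
\ell=R_m-\sqrt{(\delta-\eps)^2-R_m^2}.
\]
By \eqref{Eq:Lambda}, $\ell\to2\lambda_0$ as $m\to\infty$ and $D\to\delta+\eps$. Since $\sqrt{\delta^2-6\delta\eps+\eps^2}\le\delta-3\eps$, we have $\lambda_0\ge\sqrt2\,\eps$. So we can choose $m$ and $D$ such that
\begin{equation}\label{Eq:Choice}
\ell/2>\eps/\sqrt2,\qquad L\ell/2+\theta\ge\eta .
\end{equation}

We first show that $\tau$ is a maximal simplex of $\Rips(P^{L\ell+\theta})$. No other point of $A$ is adjacent to all of $\tau$. If $x\notin A$ is adjacent to all of $\tau$, then
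\[
|x-z|^2+R_m^2=\frac1m\sum_{i=1}^m|x-q_i|^2<(\delta-\eps)^2 .
\]
Each point of $A$ is at distance at least $R_m$ from $z$, so $\dist(x,A)>\ell$ and $g(x)>L\ell+\theta$. This proves maximality. A boundary has coefficient zero on a maximal simplex, while $\zeta$ has coefficient one on $\tau$. Hence the map
\begin{equation}\label{Eq:Survives}
H_{m-1}\Rips(P^{-\theta})\to H_{m-1}\Rips(P^{L\ell+\theta})
\end{equation}
is non-zero.

Next we show that $\Rips(M^{L\ell/2})$ is contractible. By \eqref{Eq:Choice}, we can choose $\mu\in(0,1)$ with $\mu D<\delta$ and $(1-\mu)D/\sqrt2\le\ell/2$. Let $K$ be a finite subcomplex. For each vertex $x$ of $K$, choose $i(x)$ with $|x-q_{i(x)}|\le\ell/2$, and set
\[
h_u(x)=(1-u)x+u\mu q_{i(x)},\qquad u\in[0,1].
\]
By convexity, $h_u(x)$ is within $\ell/2$ of $q_{i(x)}$. For adjacent vertices $x,y$ of $K$,
\[
|h_u(x)-h_u(y)|\le\max\{|x-y|,\ \mu D\}<\delta .
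\]
Since $K$ is finite, the maps $h_u\colon K\to\Rips(M^{L\ell/2})$ are simplicial, and $h_u$ and $h_{u'}$ are contiguous whenever $|u-u'|$ is sufficiently small. Now $h_0$ is the inclusion, and the image of $h_1$ lies in the simplex $\mu A$. So the inclusion of every finite subcomplex is null-homotopic, as required.

By \eqref{Eq:Choice}, an $\eta$-interleaving on homology would factor the map \eqref{Eq:Survives} through $H_{m-1}\Rips(M^{L\ell/2})=0$. So no such interleaving exists.
\end{proof}

\end{document}
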